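\documentclass[12pt]{iopart}
\begin{document}
\def\d{{\rm d}}
\def\F{{\rm F}}
\def\B{{\rm B}}

\title[Masses and the interaction measure]{Optimal bounds on the contribution of constant and thermal masses to the interaction measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction measure $\Delta=(\epsilon-3p)/T^4$ of lattice QCD is large above the crossover. Counting free quark states limits the share of their masses to about half of its peak, yet quasi-particle models with fitted thermal masses reproduce all of it. In this paper we study gases with any number of boson and fermion species. We prove that $T^2(c_s^{-2}-3)$, where $c_s$ is the speed of sound, cannot decrease with $T$ if every squared mass is concave in $T^2$. A positive derivative is sufficient for such a gas to exist. In the lattice equations of state this quantity falls by a factor 1.6--1.8 between 160 and 250 MeV. Constant and weakly running masses therefore fail for every particle content, and one-loop running requires $\alpha_s(160\,{\rm MeV})>1.4$. We also derive optimal bounds on $\Delta$. A gas that does not exceed the lattice $\Delta$ at 130 and 500 MeV gives at most 50\% of the peak with constant masses, and 58\% with thermal masses from an analytic coupling. For quarks, the measured susceptibilities limit the mass term to about 30\% of the lattice result from 225 to 400 MeV.
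\end{abstract}

\maketitle

\section{Introduction}

QCD matter turns into a quark gluon plasma through a crossover near $T_{\rm c}=155$ MeV. Its equation of state is known in the continuum limit~\cite{WB,HotQCD}, but what it implies about the strength of the coupling is less clear.

One view is that the plasma is a nearly free gas whose interactions have been absorbed into masses~\cite{GS,Peshier,GY}. Such quasi-particle models describe the lattice thermodynamics well~\cite{CMS,Plumari}, and a recent one matches the entropy to 0.3\%~\cite{Kadam}. The particle content is fixed beforehand and the temperature dependence of the masses is fitted. These fits have shown that a perturbative coupling is inadequate near $T_{\rm c}$, and that the fitted quark masses are too large for the quark number susceptibilities~\cite{Plumari}. They leave open whether other species or other mass spectra would allow a weak coupling. Bir\'o and collaborators studied continuous mass spectra~\cite{Biro1} and used pressure inequalities to limit the weight of light masses~\cite{Biro2}.

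The interaction measure $\Delta=(\epsilon-3p)/T^4$ responds to both masses and interactions. Xu, Yu and Wu~\cite{XYW} separated the two by noting that a free fermion state gives at most 0.057, whatever its mass. The 36 quark states then give at most 2.05. This was (40--50)\% of the peak heights then available, and it is (51--54)\% of the present ones. With massive gluons the same counting allows up to 80\%, and with arbitrary further species it gives no bound. The HotQCD collaboration has measured the term proportional to the current quark masses, which is (20--25)\% of the gluonic term at the peak~\cite{HotQCD}. That term is an expectation value in the interacting theory and does not limit effective masses.

The purpose of this paper is to find what masses can explain when the number of species and the spectrum are arbitrary. We first derive a condition on the speed of sound that covers constant and weakly running masses, and show that the lattice results violate it. The violation gives a lower bound on the coupling of quasi-particle models, which addresses the question left open in~\cite{XYW}. We then obtain optimal bounds on $\Delta$ for an arbitrary gas, and reduce the bound of~\cite{XYW} for quarks by a factor of about two to four. To our knowledge these inequalities are new. The mathematical tools, complete monotonicity~\cite{SSV} and total positivity~\cite{Karlin}, are classical.

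\section{Thermodynamics of a gas with arbitrary masses}

We work at zero chemical potential and write $P=p/T^4$, $S=s/T^3$ and $u=1/T^2$, where $s$ is the entropy density. Then $\Delta=T\,\d P/\d T$, $S=4P+\Delta$ and
\begin{equation}
\kappa\equiv\frac{1}{c_s^2}-3=\frac{\d\ln S}{\d\ln T}
=\frac{4\Delta+T\,\d\Delta/\d T}{4P+\Delta}.
\label{kappa}
\end{equation}

Species $i$ is a fermion (F) or a boson (B), with a constant degeneracy $d_i>0$ and a mass $m_i(T)\geq0$. Let $z_i=m_i^2/T^2$. The gas is defined by the ideal form of its entropy,
\begin{eqnarray}
S=\sum_i d_i S_i(z_i),\qquad
S_{\F,\B}(z)=\int\frac{\d^3q}{(2\pi)^3}\,\sigma_{\F,\B}(q^2+z),
\label{gas}\\
\sigma_{\F,\B}(y^2)=yf_{\F,\B}(y)\pm\ln(1\pm\e^{-y}),\qquad
f_{\F,\B}(y)=\frac{1}{\e^y\pm1}.
\end{eqnarray}
The sum may be infinite or an integral, provided it converges, and $d_i$ need not be an integer. For constant masses this is the ideal gas. For thermal masses it is the standard thermodynamically consistent model~\cite{GY,Plumari,Kadam}, whose bag function follows from $\d p=s\,\d T$.

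For one fermion state of constant mass we shall also need the interaction measure and the number susceptibility. With $x=\sqrt z$ and $y=\sqrt{q^2+z}$ they are
\begin{eqnarray}
\fl\Delta_\F(z)\equiv zG_\F(z)=z\int\frac{\d^3q}{(2\pi)^3}\frac{f_\F(y)}{y}
=\frac{x^3}{2\pi^2}\sum_{n\geq1}\frac{(-1)^{n+1}}{n}K_1(nx),
\label{DF}\\
\fl\chi(z)=\int\frac{\d^3q}{(2\pi)^3}f_\F(1-f_\F)
=\frac{x^2}{2\pi^2}\sum_{n\geq1}(-1)^{n+1}K_2(nx).
\label{chi}
\end{eqnarray}
The function $G_\B$ is defined like $G_\F$, with $f_\B$ in the integral.

Our starting point is a positivity property that the entropy has for both statistics. With $w=y^2$ we have $\d\sigma/\d w=f'(y)/2$, so
\begin{eqnarray}
-\frac{\d\sigma_\F}{\d w}=\frac{1}{8\cosh^2(y/2)}
=\frac18\prod_{n\geq1}\left[1+\frac{w}{(2n-1)^2\pi^2}\right]^{-2},\\
-\frac{\d\sigma_\B}{\d w}=\frac{1}{8\sinh^2(y/2)}
=\frac1{2w}\prod_{n\geq1}\left[1+\frac{w}{4n^2\pi^2}\right]^{-2}.
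\end{eqnarray}
A function $h$ on $(0,\infty)$ is completely monotone if $(-1)^nh^{(n)}\geq0$ for all $n\geq0$. By Bernstein's theorem these functions are exactly the Laplace transforms of positive measures. Their products and pointwise limits are again completely monotone~\cite{SSV}.

Each factor above has this property. Since $\sigma\geq0$, so does $\sigma$. Integrating $\e^{-t(q^2+z)}$ over $q$ only adds the positive factor $(4\pi t)^{-3/2}$, and we obtain
\begin{equation}
S=\sum_i d_i\int_0^\infty\e^{-tz_i}\,\d\nu_i(t),\qquad \nu_i\geq0 .
\label{laplace}
\end{equation}

Now let $v$ be any strictly monotone function of $T$, and suppose that every $z_i$ is concave in $v$ on some interval. At $v=\lambda v_1+(1-\lambda)v_2$, with $0<\lambda<1$, we have $\e^{-tz_i(v)}\leq\e^{-\lambda tz_i(v_1)}\e^{-(1-\lambda)tz_i(v_2)}$. H\"older's inequality in (\ref{laplace}) gives
\begin{equation}
S(v)\leq S(v_1)^\lambda\,S(v_2)^{1-\lambda}.
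\label{holder}
\end{equation}
Thus \emph{$\ln S$ is convex in any variable in which all the $m_i^2/T^2$ are concave.} The proof works mode by mode. It therefore also covers momentum dependent masses, if the squared energy divided by $T^2$ is concave at fixed ratio $q$ of momentum to temperature.

For the lattice result we use the Wuppertal--Budapest (WB) parametrization~\cite{WB},
\begin{equation}
\fl\Delta_{\rm lat}=\e^{0.18/\bar t-0.035/\bar t^{\,2}}
\left[0.1396+\frac{1.05\,[1+\tanh(6.39\,\bar t-4.72)]}{1-0.92\,\bar t+0.57\,\bar t^{\,2}}\right],
\label{WB}
\end{equation}
with $\bar t=T/(200\,{\rm MeV})$. Its peak is 3.77, close to 200 MeV. We integrate it from the hadron gas value $P(130\,{\rm MeV})=0.44$ used in~\cite{HotQCD}. Table~\ref{t1} lists the results, together with those from the independent HotQCD parametrization of the pressure~\cite{HotQCD}. The numbers in this paper are direct evaluations of published formulas and data.

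\begin{table}[ht]
\caption{\label{t1}Central values from the two lattice parametrizations. $T$ is in MeV and $T^2\kappa$ is in GeV$^2$.}
\centering
\begin{tabular}{c|ccccc|cc}
\hline
 &\multicolumn{5}{c|}{WB}&\multicolumn{2}{c}{HotQCD}\\
$T$&$\Delta$&$T\d\Delta/\d T$&$P$&$\kappa$&$T^2\kappa$&$\kappa$&$T^2\kappa$\\
\hline
160&2.88&8.41&0.85&3.18&0.081&3.57&0.091\\
200&3.77&$-0.06$&1.63&1.46&0.058&1.55&0.062\\
250&3.36&$-2.98$&2.43&0.80&0.050&0.82&0.051\\
\hline
\end{tabular}
\end{table}

We draw five consequences.
\begin{enumerate}

\item \emph{A condition on the speed of sound.} Write $m^2=M(T^2)$. Then $z=uM(1/u)$ and $\d^2z/\d u^2=M''/u^3$, so $z$ is concave in $u$ exactly when $m^2$ is concave in $T^2$. Also $\d\ln S/\d u=-T^2\kappa/2$. Taking $v=u$ in (\ref{holder}), we find that \emph{if every $m_i^2$ is concave in $T^2$ on $[T_1,T_2]$, then}
\begin{equation}
T_1^2\,\kappa(T_1)\leq T_2^2\,\kappa(T_2).
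\label{mono}
\end{equation}
Nothing is assumed outside this interval. The hypothesis holds for constant masses, for $m^2=m_0^2+cT^2$, and for the weakly running masses of item (iii).

No stronger condition follows from the hypothesis. Suppose that $L(u)=\ln S$ is given on a closed interval, with $L''$ continuous and positive. This means that $T^2\kappa$ has a positive derivative. Take one fermion species of large degeneracy $d$, put $\ell=\ln S_\F$, and define its mass by $\ell(z(u))=L(u)-\ln d$. Differentiating twice gives
\begin{equation}
\ell'\,\frac{\d^2z}{\d u^2}=L''-\frac{\ell''}{\ell'^2}\,L'^2 .
\label{converse}
\end{equation}
As $d\to\infty$, $z\to\infty$ uniformly on the interval. In this limit $2\pi^2S_\F$ and its first two $z$ derivatives behave as $x^3K_3(x)$, $-x^2K_2(x)/2$ and $xK_1(x)/4$. Hence $\ell''/\ell'^2=S_\F S_\F''/S_\F'^2-1\to0$, and the right side of (\ref{converse}) becomes positive. Since $\ell'<0$, the function $z(u)$ is concave. This gas has exactly the prescribed entropy.

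\item \emph{Comparison with the lattice.} In table~\ref{t1}, $T^2\kappa$ decreases. Between 160 and 250 MeV it falls by a factor 1.6 for WB and 1.8 for HotQCD. No gas of the kind in item (i) has either equation of state, even if it contains massive gluons, bound states or a continuum of masses. Only temperatures above $T_{\rm c}$ are involved.

We use central values and do not assign a confidence level, but the margin is wide. With $\kappa(250\,{\rm MeV})$ fixed, (\ref{mono}) requires $c_s^2(160\,{\rm MeV})\geq0.20$, whereas the two parametrizations give 0.162 and 0.152. Changing $P(130\,{\rm MeV})$ by $\pm0.1$ changes the factor 1.6 by less than 4\%. A common rescaling of the temperatures does not change it at all.

\item \emph{A lower bound on the coupling.} Consider masses of the usual form
\begin{equation}
m_i^2=a_i+b_i\sqrt{\alpha_s}\,T+c_i\,\alpha_sT^2,\qquad
\frac{\d\alpha_s}{\d\ln T^2}=-\beta(\alpha_s)<0,
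\label{mass}
\end{equation}
with arbitrary constants $a_i,b_i,c_i\geq0$. Then $z_i=a_iu+b_i\sqrt{u\alpha_s}+c_i\alpha_s$.

Let a dot denote $\d/\d\ln u$, and choose $v$ with $\dot v>0$ and $\ddot v/\dot v=\max(1,\beta')$, where $\beta'=\d\beta/\d\alpha_s$. A function $h$ with $\dot h>0$ is concave in $v$ if $\ddot h/\dot h\leq\ddot v/\dot v$. Since $\ddot u/\dot u=1$ and $\ddot\alpha_s/\dot\alpha_s=\beta'$, both $u$ and $\alpha_s$ are concave in $v$. So are their geometric mean and every $z_i$. By (\ref{holder}), $\d\ln S/\d v=-\kappa/(2\dot v)$ is nondecreasing in $v$. Therefore \emph{every gas with the masses (\ref{mass}) obeys, for $T_1<T_2$,}
\begin{equation}
\kappa(T_1)\leq\kappa(T_2)\,
\exp\int_{T_1}^{T_2}\max\left[1,\beta'(\alpha_s(T))\right]\frac{2\,\d T}{T}.
\label{coupling}
\end{equation}
For $\beta'\leq1$, which we call weak running, this is (\ref{mono}).

For three flavours $\beta=9\alpha_s^2/(4\pi)+4\alpha_s^3/\pi^2+\ldots$. At one loop, weak running means $\alpha_s\leq2\pi/9\approx0.70$. With $T_1=160$ MeV and $T_2=200$ MeV, the WB ratio $\kappa(T_1)/\kappa(T_2)=2.18$ forces $\beta'$ to reach 1.74. With two-loop running this already gives $\alpha_s(T_1)>0.7$.

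At one loop the integral is elementary. Put $l=4\pi/[9\alpha_s(T_1)]$, so that $\beta'=2/[l+\ln(T^2/T_1^2)]$. The exponential in (\ref{coupling}) is nonincreasing in $l$, and equals $(1+0.446/l)^2$ for $l\leq1.55$. Hence $l\leq0.94$, and
\begin{equation}
\alpha_s(160\,{\rm MeV})\geq1.48 .
\end{equation}
Equivalently, the Landau pole $T_1\e^{-l/2}$ lies at about 100 MeV or above. The HotQCD values give 1.6 in place of 1.48, and lowering the WB ratio by 10\% gives 1.25. The bound does not depend on the species, the mass coefficients or the ratio of the renormalization scale to $T$. The large coupling found in the fits thus cannot be removed by changing the particle content.

\item \emph{The share of the peak.} We now ask how much of $\Delta$ a gas can supply if the remainder is attributed to residual interactions. We treat two classes, with masses defined for all $T>0$ and with $p(0)=0$.

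In the first class the masses are constant, so $T^2\Delta=\sum_id_im_i^2G_i(m_i^2u)$. Iterating $f_\B(y)=f_\F(y)+2f_\B(2y)$ gives $G_\B(z)=\sum_{k\geq0}2^{-k}G_\F(4^kz)$. A boson is therefore equivalent to a positive mixture of fermions.

In the second class $m_i^2=a_i+c_i\alpha_sT^2$, with $a_i,c_i\geq0$, and the coupling is analytic in the sense that
\begin{equation}
\alpha_s(T)=\alpha_\infty+\int_0^\infty\frac{\d\rho(\zeta)}{\zeta+T^2},
\qquad\alpha_\infty\geq0,\quad\rho\geq0 .
\end{equation}
Examples are a fixed coupling of any size and the one-loop coupling of Shirkov and Solovtsov~\cite{SS}. Here $\d z_i/\d u=a_i+c_i\int(1+\zeta u)^{-2}\d\rho$ is completely monotone. This implies that $\e^{-tz_i(u)}$ is completely monotone in $u$~\cite[chapter 3]{SSV}. By (\ref{laplace}), $S$ is a positive mixture of functions $\e^{-\tau u}$. From $p=\int_0^Ts\,\d T$ we have
\begin{equation}
P(u)=\frac12\int_1^\infty S(ru)\frac{\d r}{r^3},\qquad
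T^2\Delta=-2\frac{\d P}{\d u}.
\end{equation}
Each $\e^{-\tau u}$ thus contributes $\tau E_2(\tau u)$ to $T^2\Delta$, where $E_2(z)=\int_1^\infty\e^{-rz}r^{-2}\d r$.

In both classes, therefore,
\begin{equation}
J(T)\equiv T^2\Delta(T)=\int_0^\infty H(\tau/T^2)\,\d\omega(\tau),\qquad\omega\geq0,
\label{mix}
\end{equation}
with $H=G_\F$ in the first and $H=E_2$ in the second. For $T_1<T<T_2$ define
\begin{equation}
X(\tau)=\frac{H(\tau/T_1^2)}{H(\tau/T_2^2)},\qquad
Y(\tau)=\frac{H(\tau/T^2)}{H(\tau/T_2^2)}.
\label{XY}
\end{equation}
Appendix A proves that $Y=\Phi(X)$, where $\Phi$ is increasing and concave on $[0,1]$ and $\Phi(0)=0$. Jensen's inequality, with the probability measure $H(\tau/T_2^2)\,\d\omega/J(T_2)$, gives
\begin{equation}
J(T)\leq J(T_2)\,\Phi\!\left(\frac{J(T_1)}{J(T_2)}\right).
\label{three}
\end{equation}

\emph{This bound is optimal in both classes.} Equality holds when a single $\tau$ occurs in (\ref{mix}). In the first class this is one fermion species of mass $\sqrt\tau$. In the second it is the limit $c\to\infty$ of one species with $z=c^2+2c\tau u$, since $S_\F(z)/S_\F(c^2)\to\e^{-\tau u}$ and this ratio is bounded by 1.

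By the properties of $\Phi$, the right side of (\ref{three}) is nondecreasing in both $J(T_1)$ and $J(T_2)$. If the remainder $\Delta_{\rm lat}-\Delta$ is nonnegative at $T_1$ and $T_2$, we may insert the lattice values there. We take $\Delta_{\rm lat}(130\,{\rm MeV})=1.136$ and $\Delta_{\rm lat}(500\,{\rm MeV})=1.141$, so that $X=0.0673$, and set $T=200$ MeV.

For $H=G_\F$ this value of $X$ corresponds to $\sqrt\tau=579$ MeV and $Y=0.264$. For $H=E_2$ it corresponds to $\sqrt\tau=177$ MeV and $Y=0.304$. The results are
\begin{eqnarray}
\Delta(200\,{\rm MeV})\leq1.88\quad\mbox{for constant masses,}\\
\Delta(200\,{\rm MeV})\leq2.17\quad\mbox{for an analytic coupling.}
\end{eqnarray}
These are 50\% and 58\% of the lattice peak. The first holds for any number of bosons and fermions, and is still below the counting bound 2.05 for quarks alone.

The sign of the remainder is needed only to speak of a share. Suppose instead that a gas matches the three lattice values within a relative error $\delta$ of either sign. Since (\ref{three}) is homogeneous, $(1-\delta)/(1+\delta)$ is at most 0.50 or 0.58. Every such gas therefore misses one of the three values by at least 33\% in the first class and 26\% in the second.

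\item \emph{The quark masses.} Finally we return to the quantity bounded in~\cite{XYW}, namely $\Delta_q=\sum_id_i\Delta_\F(z_i)$ summed over the 36 quark states. For constant masses it is the whole interaction measure of the quarks. For thermal masses it is their part without the bag term. In this item the masses may depend on $T$ in any way, and the 12 states of a flavour may have any mass distribution that is the same for quarks and antiquarks.

We take the net quark density to have its ideal form, as in~\cite{GY}. Derivatives of the masses with respect to the chemical potential then cancel between quarks and antiquarks at zero density. The susceptibility of flavour $j$, in units of $T^2$, is $\chi_2^j=12\langle\chi(z)\rangle_j$, where the average is over the mass distribution.

Appendix B proves that $\Delta_\F=\Psi(12\chi)$ with a concave function $\Psi$, given parametrically by (\ref{DF}) and (\ref{chi}). Jensen's inequality yields
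\begin{equation}
\Delta_q\leq12\left[\Psi(\chi_2^u)+\Psi(\chi_2^d)+\Psi(\chi_2^s)\right].
\label{quark}
\end{equation}
\emph{This bound is optimal}, since equality holds for one mass per flavour. Replacing $\Psi$ by its maximum 0.057, reached near $x=2.45$, recovers the bound of~\cite{XYW}.

\begin{table}[ht]
\caption{\label{t2}The bound (\ref{quark}) for the continuum susceptibilities of~\cite{QNS}, with $\chi_2^d=\chi_2^u$ and $T$ in MeV. Here $x_j$ solves $12\chi(x_j^2)=\chi_2^j$. The errors of the susceptibilities are added linearly. The last two columns give (\ref{quark}) and the counting bound as fractions of (\ref{WB}).}
\centering
\begin{tabular}{cccccccc}
\hline
$T$&$\chi_2^u$&$\chi_2^s$&$x_u$&$x_s$&bound&share&counting\\
\hline
225&0.8768(85)&0.7585(81)&0.94&1.39&1.10(4)&30\%&57\%\\
250&0.8968(60)&0.8137(55)&0.86&1.19&0.94(3)&28\%&61\%\\
300&0.9230(38)&0.8807(44)&0.73&0.93&0.71(3)&26\%&75\%\\
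400&0.9406(47)&0.9222(60)&0.64&0.74&0.54(4)&31\%&118\%\\
\hline
\end{tabular}
\end{table}

Table~\ref{t2} gives the results. The measured susceptibilities lie on the decreasing branch of $\Psi$, so the entries hold for every quark gas whose susceptibilities are at least the measured ones. Lowering all the susceptibilities by 0.01 would raise each bound by less than 0.08. The quark mass term is thus limited to about 30\% of the lattice result, from just above the peak to 400 MeV.
\end{enumerate}

\section{Conclusions}

We have bounded the effect of masses on the interaction measure without fixing the particle content. If the squared masses are concave in $T^2$, then $T^2(c_s^{-2}-3)$ cannot decrease. Both lattice equations of state violate this condition above $T_{\rm c}$. The conclusion of~\cite{XYW}, that free quarks leave a residual interaction, therefore extends to all bosons and fermions with constant or weakly running masses. If the remainder is nonnegative at 130 and 500 MeV, constant masses supply at most 50\% of the peak, and thermal masses from an analytic coupling at most 58\%. Quark masses compatible with the susceptibilities supply no more than about 30\% of $\Delta$ from 225 to 400 MeV.

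A gas with the masses (\ref{mass}) can describe the whole equation of state only with a large coupling, $\alpha_s(160\,{\rm MeV})>1.4$ for one-loop running. This is a statement about the effective coupling of models with the entropy (\ref{gas}). Models with finite widths, a Polyakov loop or temperature dependent degeneracies are not covered. Whether they obey similar bounds remains open.

\appendix
\section{Concavity of $\Phi$}

A kernel $A(a,b)$ is totally nonnegative of order three (TN$_3$) if all its minors of size at most three, with increasing arguments, are nonnegative. Positive factors depending on one variable and increasing changes of variable preserve this property. We use four known facts~\cite{Karlin}.
\begin{itemize}
\item[(a)] If $A$ and $B$ are TN$_3$, so is $\int A(a,w)B(w,b)\,\d w$.
\item[(b)] The kernel $\e^{ab}$ and the step function $\theta(b-a)$ are TN$_3$.
\item[(c)] The kernel $(b-a)^\gamma\theta(b-a)$ is TN$_3$ for $\gamma\geq1$ (see also~\cite{Khare}).
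\item[(d)] A smooth kernel on a product of intervals is TN$_3$ if $\det(\partial_a^i\partial_b^jA)_{0\leq i,j<k}>0$ everywhere for $k=1,2,3$.
\end{itemize}

First suppose that $H(a/b)$ is TN$_3$. The $2\times2$ minors show that $X$ and $Y$ in (\ref{XY}) are nonincreasing. For our two kernels they are analytic and run from 1 to 0, so they decrease strictly. Thus $\Phi$ is well defined and increasing, with $\Phi(0)=0$. For $\tau_1<\tau_2<\tau_3$, the determinant with rows $(X(\tau_k),Y(\tau_k),1)$ is nonnegative. Since $X$ decreases, the middle point lies on or above the chord through the other two. Hence $\Phi$ is concave.

It remains to show that $H(a/b)$ is TN$_3$. The identity $f_\F(y)/y=-\int_1^\infty f_\F'(ry)\,\d r$ gives $G_\F(z)=\frac12\int_1^\infty\chi(rz)r^{-2}\d r$. Both kernels therefore have the form
\begin{equation}
H(a/b)=a\int_0^\infty\theta(w-a)\,h(w/b)\frac{\d w}{w^2},
\end{equation}
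with $h(z)=\e^{-z}$ for $E_2$ and $h=\chi/2$ for $G_\F$. Facts (a) and (b) settle the case of $E_2$. For $G_\F$, an integration by parts in (\ref{chi}) gives
\begin{equation}
\fl\chi(a/b)=\frac{1}{48\pi^2b^2}\int_a^\infty(w-a)^{3/2}\,
g\!\left(\frac12\sqrt{\frac wb}\right)\frac{\d w}{\sqrt w},
\qquad g(y)=\frac{\sinh y}{\cosh^3y}.
\end{equation}
By (a) and (c) it suffices to treat the kernel $g(\e^{\xi-\eta})$. Put $D=y\,\d/\d y$ and $Q=-D^2\ln g$. The three determinants in (d) are $g$, $g^2Q$ and $g^3Q^2(2Q-D^2\ln Q)$. We must therefore show, for all $y>0$, that
\begin{equation}
Q>0,\qquad D^2\ln Q<2Q.
\label{need}
\end{equation}

Write $Q=3Q_c-Q_s$, with $Q_c=D^2\ln\cosh y$ and $Q_s=D^2\ln\sinh y$. We have $Q_c=y\tanh y+y^2/\cosh^2y$ and $Q_c-Q_s=-D(2y/\sinh2y)\geq0$. Hence
\begin{equation}
Q_s\leq Q_c\leq Q/2,\qquad 2Q\geq4y\tanh y>0.
\label{Q}
\end{equation}
By the product formulas, $Q_c$ and $Q_s$ are sums of terms
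\begin{equation}
e_A=\frac{4Ay^2}{(y^2+A)^2}\in(0,1],
\end{equation}
with $A=(n-\frac12)^2\pi^2$ for $Q_c$ and $A=n^2\pi^2$ for $Q_s$, $n\geq1$.

For $y\geq1.85$ we use $D^2e_A=4e_A-6e_A^2$. It gives $D^2Q\leq4Q+6Q_s\leq7Q$. Then $D^2\ln Q\leq D^2Q/Q\leq7$, while $4y\tanh y>7.04$.

For $y\leq1.85$ we put $R=Q/y^2$ and use
\begin{equation}
\fl D^2\frac{e_A}{y^2}=8e_A\frac{2y^2-A}{(y^2+A)^2},\qquad
-\frac1A\leq\frac{2y^2-A}{(y^2+A)^2}\leq\frac1{3A}.
\end{equation}
This gives $D^2R\leq8(4Q_c+Q_s)/\pi^2\leq20Q/\pi^2$. Then $D^2\ln Q=D^2\ln R\leq D^2R/R\leq20y^2/\pi^2$. This is less than $4y\tanh y$, because $\tanh y/y>0.514>5/\pi^2$ in this range.

Together with (\ref{Q}), the two estimates prove (\ref{need}).

\section{Concavity of $\Psi$}

Let $\phi(r)=\sum_{n\geq1}(-1)^{n+1}\e^{-n^2r}$. Inserting $\int_0^\infty r^{k-1}\e^{-z/4r-n^2r}\d r=2(x/2n)^kK_k(nx)$ into (\ref{DF}) and (\ref{chi}) gives
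\begin{equation}
\fl\Delta_\F=\frac{z}{2\pi^2}\int_0^\infty\e^{-z/4r}\phi\,\d r,\qquad
\chi=-\frac1{\pi^2}\int_0^\infty\e^{-z/4r}\,r\phi'\,\d r .
\end{equation}
In the first integral we use $z\e^{-z/4r}=4r^2\partial_r\e^{-z/4r}$ and integrate by parts. Differentiating both expressions in $z$, we find
\begin{equation}
\fl\frac{\d\Delta_\F}{\d z}=\frac1{2\pi^2}\int_0^\infty\e^{-z/4r}(2\phi+r\phi')\,\d r,\qquad
\frac{\d\chi}{\d z}=\frac1{4\pi^2}\int_0^\infty\e^{-z/4r}\phi'\,\d r .
\label{der}
\end{equation}

The function $\phi$ has a known probabilistic meaning~\cite{BPY}. Its Laplace transform satisfies
\begin{equation}
1-\lambda\int_0^\infty\e^{-\lambda r}\,2\phi(r)\,\d r
=\frac{\pi\sqrt\lambda}{\sinh\pi\sqrt\lambda}
=\prod_{n\geq1}\frac{1}{1+\lambda/n^2}.
\end{equation}
So $2\phi(r)$ is the probability that a sum of independent exponential variables with means $1/n^2$ exceeds $r$. In particular $\phi'<0$, and $\chi$ decreases strictly with $z$. Convolutions, tail integrals and pointwise limits of log-concave functions are log-concave~\cite{Prekopa}. Hence $\phi$ is log-concave, which means that $\phi/|\phi'|$ is nonincreasing.

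Dividing the two expressions in (\ref{der}) gives
\begin{equation}
\frac{\d\Delta_\F}{\d\chi}=2\left\langle r-\frac{2\phi}{|\phi'|}\right\rangle_z ,
\end{equation}
where the average has weight proportional to $\e^{-z/4r}|\phi'|\,\d r$. The averaged function increases with $r$. The $z$ derivative of its average is its covariance with $-1/(4r)$, which also increases with $r$, so this derivative is nonnegative. Thus $\d\Delta_\F/\d\chi$ increases with $z$ and decreases with $\chi$. This proves that $\Psi$ is concave.

\end{document}
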